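\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\tM}{\widetilde M}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tT}{\widetilde T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf\Large A short proof of the $T1$ theorem on product\\ Carnot--Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
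\begin{minipage}{14cm}
{\small{\bf Abstract:} Han, Li and Lin proved that a singular integral $T$ of Journ\'e type on a product of two Carnot--Carath\'eodory spaces and its partial adjoint $\tT$ are both bounded on $L^2$ exactly when $T$ is weakly bounded and $T1$, $T^*1$, $\tT1$, $\tT^*1$ belong to product $BMO$. We derive both implications from one lemma on a single factor. The necessary conditions are obtained without Journ\'e's covering lemma or atoms. The sufficient conditions are obtained without two-parameter kernel estimates, partial paraproducts or random dyadic grids.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The $T1$ theorem of David and Journ\'e \cite{DJ} says that a singular integral operator $T$ on $\mathbb R^n$ is bounded on $L^2$ precisely when it is weakly bounded and $T1,T^*1\in BMO$. R.~Fefferman and Stein \cite{FS} developed a theory of convolution operators adapted to two independent dilations. Journ\'e \cite{J1} brought the two subjects together. His operators are singular integrals in each variable whose kernels take values in the Calder\'on--Zygmund operators of the other variable. His criterion involves the product $BMO$ space of Chang and R.~Fefferman \cite{CF} and the partial adjoint $\tT$, given by
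\begin{equation}\label{partial}
\langle \tT(f_1\otimes f_2),g_1\otimes g_2\rangle=\langle T(g_1\otimes f_2),f_1\otimes g_2\rangle .
\end{equation}

On a product $\tM=M_1\times M_2$ of Carnot--Carath\'eodory spaces, Nagel and Stein \cite{NS} treated operators with smooth kernels and strong cancellation, and Han, Li and Lu \cite{HLLu} constructed the Hardy and $BMO$ spaces. Han, Li and Lin \cite{HLL1,HLL2} then established Journ\'e's criterion on $\tM$. This is Theorem A of \cite{HLL1}, the main result there, and our aim is to prove it more simply. We first recall how its two halves have been approached.

For the necessary conditions, Journ\'e showed that an $L^2$ bounded operator of his class maps $L^\infty$ to $BMO$, by means of his covering lemma \cite{J1,J2}. In \cite{HLL1} the covering lemma is extended to $\tM$, an atomic decomposition of $H^p(\tM)$ is built, $T$ is shown to map $H^1$ to $L^1$ in the manner of \cite{F}, and duality is applied. The covering lemma, or the atomic theory resting on it, is also the tool in later work such as \cite{HM,FLM,SW}.

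For the sufficient conditions, Journ\'e subtracted full and partial paraproducts from $T$, checked that the remainder is again a singular integral, and applied a Hilbert space valued $T1$ theorem. In \cite{HLL1} the operator is expanded by a discrete Calder\'on identity and four kinds of terms are estimated separately. The mixed paraproduct requires two further $T1$ theorems, on $H^p$ and on $BMO$, and interpolation. Other proofs use wavelets \cite{PV} or random dyadic grids \cite{M,HM,LNWW}, and distinguish the relative positions of two cubes in each factor. Closest to ours are two Euclidean arguments with continuous frames: the representation theorem of Di Plinio, Wick and Williams \cite{DWW}, and the compactness theorem of Stockdale and Waters \cite{SW}, which uses operator-valued frame coefficients. Both split $T$ into a cancellative part, four partial paraproducts and four full paraproducts.

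We describe the present argument first on one factor. Let $S_k$ be an approximation to the identity and $D_k=S_k-S_{k-1}$. For $z=(k,x)$ put $\varphi_z=S_k(x,\cdot)$ and $\psi_z=D_k(x,\cdot)$. Let $\chi_z$ be a cutoff at scale $2^{-k}$ around $x$, and set
$$L_zf=\chi_zf+(1-\chi_z)\langle f,\varphi_z\rangle .$$
Thus $L_zf$ depends only on the values of $f$ near $x$, and $L_z1=1$. We compare three matrices:
$$\langle T\psi_w,\psi_z\rangle,\qquad \langle TL_z\psi_w,\psi_z\rangle,\qquad
\langle\psi_w,\varphi_z\rangle\langle T1,\psi_z\rangle+\langle\psi_z,\varphi_w\rangle\langle T^*1,\psi_w\rangle .$$
Lemma \ref{one} shows that they differ by matrices which pass Schur's test. Its proof works for kernels with values in any Banach space, and a two-term telescoping identity then shows that the corresponding three matrices on $\tM$ differ by bounded ones. Hence they are all bounded or all unbounded.

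The first matrix represents $T$. The third consists of the four full paraproducts, which gives the sufficient conditions. The second represents the map $F\mapsto\langle TL_zF,\psi_z\rangle$. If $F$ is the indicator of an enlargement of an open set $\Omega$, then $L_zF=1$ whenever the rectangle attached to $z$ lies in $\Omega$. So the $L^2$ bound for this map, applied to this one function, is the Carleson condition for $T1$ on $\Omega$.

We are not aware of an earlier use of the second matrix to avoid the covering lemma. The remaining ingredients have well-known sources. Iteration with operator-valued kernels is Journ\'e's idea. Comparing $D_kTf$ with $(D_kT1)S_kf$ goes back to Coifman and Meyer \cite{CM}. Subtracting constants inside the matrix coefficients, instead of subtracting paraproducts from $T$, is the device of \cite{HLL1}. The paraproducts are bounded in the usual way, by Carleson measures \cite{Ch,CF} and the hybrid square and maximal functions of \cite{MPTT}.

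The estimates below rely only on the Hardy--Littlewood maximal theorem, Schur's test and the Cotlar--Stein lemma. The $H^1$--$BMO$ duality is quoted once, after the Carleson estimate for $T1$ has been proved, to place $T1$ in the particular space of distributions used in \cite{HLL1}. The theorems of \cite{HLL1} on $H^p$, on $CMO^p$ and on more than two factors are neither used nor reproved.

Section 2 fixes the setting. Theorem A is stated in Subsection 3.1, and the three matrices are compared in Subsection 3.2. The necessary and the sufficient conditions follow in Subsections 3.3 and 3.4. Section 4 gives the small change needed for a compact factor.

\section{Notation and preliminaries}

\subsection{Basic geometry}

We use only the following properties of a Carnot--Carath\'eodory space $M$ (see \cite{NS}). It is a metric space $(M,d)$ whose closed balls are compact, with a Borel measure $d\mu=dx$ such that $V_r(x)=\mu(B(x,r))$ satisfies
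$$0<V_{2r}(x)\le CV_r(x)<\infty .$$
Until Section 4 we assume that $M$ is not compact, so that $\mu(M)=\infty$. Put $V(x,y)=V_{d(x,y)}(x)$; then $V(x,y)\approx V(y,x)$. Summing over annuli gives, for each $\alpha>0$,
\begin{equation}\label{tail}
\int_{d(x,v)\ge r}\Big(\frac r{d(x,v)}\Big)^\alpha\frac{dv}{V(x,v)}\le C_\alpha .
\end{equation}
The uncentered Hardy--Littlewood maximal operator $\cM$ is bounded on $L^2(M)$. The dyadic cubes of generation $k\in\mathbb Z$ \cite{Chr} are countably many disjoint open sets which cover $M$ up to a null set. Each has diameter at most $C2^{-k}$ and contains a ball of radius $c2^{-k}$.

On $\tM=M_1\times M_2$, with the product measure $\mu$, a subscript $i$ on a one-factor operator means that it acts in the $i$th variable. The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $T^*$ is the adjoint for this pairing. Implicit constants depend only on the spaces and on the parameters fixed below, which may differ between the two factors.

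\subsection{Littlewood--Paley theory on $L^2$}

Fix an approximation to the identity $\{S_k\}_{k\in\mathbb Z}$ on $M$ of order $\vartheta\in(0,1]$, as given by Coifman's construction \cite{DJS}. With $r=2^{-k}$, the real kernel $S_k(x,y)$ and its transpose both satisfy:
\begin{itemize}
\item[(i)] $S_k(x,y)=0$ if $d(x,y)\ge C_0r$, and $|S_k(x,y)|\le C_0/V_r(x)$;
\item[(ii)] $|S_k(x,y)-S_k(x,y')|\le C_0(d(y,y')/r)^\vartheta/V_r(x)$;
\item[(iii)] $\int S_k(x,y)\,dy=1$;
\item[(iv)] if $d(x,x')\le r$, then
$$|S_k(x,y)-S_k(x,y')-S_k(x',y)+S_k(x',y')|\le C_0\big(d(x,x')d(y,y')/r^2\big)^\vartheta/V_r(x).$$
\end{itemize}
Let $D_k=S_k-S_{k-1}$. The next lemma is classical. We include Coifman's proof from \cite{DJS}.

\begin{lemma}\label{LP}
$\sum_k\|D_kh\|_2^2\approx\|h\|_2^2$ for all $h\in L^2(M)$.
\end{lemma}

\begin{proof}
For $j\le k$, (i)--(iii) show that the kernels of $D_jD_k^*$ and $D_j^*D_k$ vanish unless $d(x,y)\lesssim2^{-j}$, and are $O(2^{-\vartheta(k-j)}/V_{2^{-j}}(x))$. By Schur's test, $\|D_jD_k^*\|+\|D_j^*D_k\|\lesssim2^{-\vartheta|j-k|}$ for all $j,k$. For fixed $n$, the operators $A_k=D_{k+n}^*D_k$ therefore satisfy
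$$\|A_kA_l^*\|+\|A_k^*A_l\|\lesssim\min\{2^{-2\vartheta|n|},2^{-\vartheta|k-l|}\}\le2^{-\vartheta|n|}2^{-\vartheta|k-l|/2}.$$
By the Cotlar--Stein lemma, all finite sums of the $A_k$ have norm $\lesssim2^{-\vartheta|n|/2}$. The case $n=0$ is the upper bound. Next, $\sum_{|k|\le l}D_kh=S_lh-S_{-l-1}h\to h$ in $L^2$. Expand the square of the norm of this sum and separate the pairs of indices with $|j-k|\le m$ from the others. This gives
$$\|h\|_2^2\le(2m+1)\sum_k\|D_kh\|_2^2+C2^{-\vartheta m/2}\|h\|_2^2,$$
and we take $m$ large.
\end{proof}

Fix an integer $N\ge0$. Let $Z$ be the set of pairs $z=(k,x)\in\mathbb Z\times M$ such that $x$ lies in a cube of generation $k+N$, and call that cube $I_z$. We give $Z$ the product $dz$ of counting measure and $\mu$. It is an open subset of $\mathbb Z\times M$ of full measure. Put
$$\varphi_z=S_k(x,\cdot),\qquad\psi_z=D_k(x,\cdot),\qquad Uf=\int_Zf(z)\psi_z\,dz\quad(f\in C_c(Z)).$$
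Lemma \ref{LP} says that $U^*:h\mapsto(\langle h,\psi_z\rangle)_{z\in Z}$ is bounded above and below. So $U$ extends to a bounded operator $L^2(Z)\to L^2(M)$, and it has the bounded right inverse $W=U^*(UU^*)^{-1}$. We need no information on the kernel of $W$.

For $z=(z_1,z_2)$ in $\tZ=Z_1\times Z_2$ we write $\psi_z=\psi_{z_1}\otimes\psi_{z_2}$ and $R_z=I_{z_1}\times I_{z_2}$. On the product, $U=U_1\otimes U_2$ and $W=W_1\otimes W_2$, and again $UW$ is the identity.

For a continuous scalar function $H$ on $Z\times Z$ or $\tZ\times\tZ$, which we call a \emph{matrix}, put
$$[H]=\sup\Big\{\Big|\iint H(z,w)f(w)g(z)\,dw\,dz\Big|:\ f,g\in C_c,\ \|f\|_2,\|g\|_2\le1\Big\}.$$

\subsection{The space $BMO(\tM)$}

For a measurable function $b$ on $\tZ$, define the Carleson norm by
$$\|b\|_{\cC}^2=\sup_\Omega\frac1{\mu(\Omega)}\int_{\{z:\,R_z\subset\Omega\}}|b(z)|^2\,dz,$$
where $\Omega$ runs over the nonempty open subsets of $\tM$ of finite measure. The space $BMO(\tM)$ of \cite{HLLu,HLL1} consists of the distributions $\beta$ for which
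$$\|\beta\|_{BMO}=\big\|\,z\mapsto\langle\beta,\psi_z\rangle\,\big\|_{\cC}<\infty .$$
Here a distribution is a continuous linear functional on a certain Banach space $\mathcal G$ of decaying H\"older functions with cancellation in each variable. The space $\mathcal G$ contains every $\psi_z$ and embeds continuously in $L^2(\tM)$. It is proved in \cite{HLLu} that $BMO(\tM)$ is, with equivalent norm, the dual of the Hardy space $H^1(\tM)$, in which $\mathcal G$ is dense. These facts about $\mathcal G$ and $H^1(\tM)$ enter only in the last paragraph of Subsection 3.3.

\section{$T1$ theorem on product Carnot--Carath\'eodory spaces}

\subsection{Singular integrals and statement of the theorem}

Fix $0<\eta\le\vartheta$, $0<\varepsilon\le1$ and $A\ge1$. A \emph{test function} on $M$ is an element of $C_0^\eta(M)$, the space of compactly supported functions with finite $\eta$-H\"older seminorm $\|f\|_\eta$. A \emph{bump} on $B(x,r)$ is a test function supported in that ball with $\|f\|_\infty\le1$ and $\|f\|_\eta\le r^{-\eta}$.

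Let $(\mathcal B,\|\cdot\|)$ be a Banach space. A $\mathcal B$-valued \emph{standard kernel} is a continuous function $K(x,y)$, defined for $x\ne y$, such that $\|K(x,y)\|\le C/V(x,y)$ and
$$\|K(x,y)-K(x',y)\|+\|K(x,y)-K(x,y')\|\le\Big(\frac\rho{d(x,y)}\Big)^\varepsilon\frac C{V(x,y)}$$
whenever $d(x,x'),d(y,y')\le\rho\le d(x,y)/2A$. The least such $C$ is denoted by $|K|$. A bilinear map $t:C_0^\eta(M)\times C_0^\eta(M)\to\mathcal B$ \emph{has kernel} $K$ if
$$t(f,g)=\iint g(x)K(x,y)f(y)\,dy\,dx\qquad\text{whenever }\supp f\cap\supp g=\emptyset .$$
We call $t$ a \emph{singular form} if it has a standard kernel and $\|t(f,g)\|\le CV_r(x)$ for all bumps $f,g$ on any ball $B(x,r)$. We let $\|t\|_{SI}$ be the sum of $|K|$ and the least such $C$. The transpose $t^*(f,g)=t(g,f)$ is a singular form of comparable norm.

The \emph{Calder\'on--Zygmund operators} are the bounded operators $t$ on $L^2(M)$ for which $t(f,g):=\langle tf,g\rangle$ has a scalar standard kernel. They form a Banach space $CZ(M)$ under the norm $\|t\|_{CZ}=\|t\|_{2\to2}+|K|$, and $\|t\|_{SI}\le\|t\|_{CZ}$.

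\begin{definition}[\cite{J1,HLL1}]
A \emph{product Calder\'on--Zygmund singular integral operator} $T$ on $\tM$ is given by a form $\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle$, linear in each of the four test functions, together with standard kernels $K_1$ on $M_1$ and $K_2$ on $M_2$, taking values in $CZ(M_2)$ and $CZ(M_1)$ respectively, such that for $\{i,l\}=\{1,2\}$
$$\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle=\iint g_i(x)\langle K_i(x,y)f_l,g_l\rangle f_i(y)\,dy\,dx\qquad\text{if }\supp f_i\cap\supp g_i=\emptyset .$$
Let $T_i(f_i,g_i)$ be the form on $M_l$ obtained by freezing $f_i$ and $g_i$. The operator $T$ has the \emph{weak boundedness property} (WBP) if, for $i=1,2$ and all bumps $f_i,g_i$ on any ball $B(x,r)\subset M_i$,
$$\|T_i(f_i,g_i)\|_{CZ(M_l)}\le CV_r(x).$$
\end{definition}

In other words, WBP says that $T_1$ and $T_2$ are singular forms with values in $CZ(M_2)$ and $CZ(M_1)$. We then put $\|T\|_{SI}=\|T_1\|_{SI}+\|T_2\|_{SI}$. The class of operators and the WBP are preserved on passing to $T^*$ and to the partial adjoint \eqref{partial}. As usual, $T$ is called bounded on $L^2(\tM)$ if some bounded operator has the same form on test functions. If the domain of $T$ and the WBP are given with different H\"older exponents, $\eta$ is the larger of the two.

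We next let $T$ act on constants. Let $t$ be a singular form on $M$, and $g$ a test function with $\int g=0$ which vanishes outside $B(x,r)$. Subtracting $K(x,v)$ under the integral gives
\begin{equation}\label{decay}
\Big\|\int K(u,v)g(u)\,du\Big\|\le|K|\,\|g\|_1\Big(\frac r{d(x,v)}\Big)^\varepsilon\frac1{V(x,v)}\qquad\text{if }d(x,v)\ge2Ar .
\end{equation}
Fix $x_0\in M$ and put $\zeta_n(v)=\min\{1,(2-d(x_0,v)/n)_+\}$. By \eqref{tail} and \eqref{decay}, for any test function $\chi$ equal to $1$ near $\supp g$,
\begin{equation}\label{t1}
t(1,g):=\lim_{n\to\infty}t(\zeta_n,g)=t(\chi,g)+\int(1-\chi(v))\Big(\int K(u,v)g(u)\,du\Big)dv,
\end{equation}
and the convergence is uniform over $\|t\|_{SI}\le1$. Call a pair $(f,g)$ \emph{admissible} if both entries are test functions, or if one is a test function with integral zero and the other is a test function plus a constant. Then $t(f,g)=\lim_nt(\zeta_nf,\zeta_ng)$ is defined for every admissible pair.

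If $T$ has the WBP and $(f_1,g_1)$, $(f_2,g_2)$ are admissible, then
\begin{equation}\label{commute}
\begin{split}
\big(T_1(f_1,g_1)\big)(f_2,g_2)&=\lim_{m,n\to\infty}\langle T(\zeta_mf_1\otimes\zeta_nf_2),\zeta_mg_1\otimes\zeta_ng_2\rangle\\
&=\big(T_2(f_2,g_2)\big)(f_1,g_1).
\end{split}
\end{equation}
Indeed, $T_1(\zeta_mf_1,\zeta_mg_1)$ converges in $CZ(M_2)$, and the limit in $n$ is uniform on bounded subsets of $CZ(M_2)$. This gives the first equality, and the second is symmetric. We denote the common value by $\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle$. For $f_1=f_2=1$ this is the definition of $T1$ in \cite{J1,HLL1}. Put
$$b_T(z)=\langle T1,\psi_z\rangle,\qquad z\in\tZ .$$
The statement $T1\in BMO(\tM)$ means that some element of $BMO(\tM)$ agrees with $T1$ on the products $g_1\otimes g_2$ on which both are defined. In that case $\|T1\|_{BMO}=\|b_T\|_{\cC}$.

\begin{TheoremA}[Han, Li and Lin \cite{HLL1}]
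For a product Calder\'on--Zygmund singular integral operator $T$ on $\tM$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $T$ and $\tT$ are bounded on $L^2(\tM)$.
\item[\rm(b)] $T$ has the WBP, and $T1$, $T^*1$, $\tT1$, $\tT^*1$ belong to $BMO(\tM)$.
\end{itemize}
\end{TheoremA}

\subsection{Almost orthogonality}

\subsubsection{The estimate on one factor}

Throughout this part, $z=(j,x)$ and $w=(k,y)$ are points of $Z$, and $r=2^{-j}$, $s=2^{-k}$. Fix $\Lambda\ge20AC_0$ so large that always $\operatorname{diam}I_z<\Lambda r$, and set
$$B_z=B(x,3\Lambda r),\qquad\chi_z(v)=\min\Big\{1,\Big(2-\frac{d(v,I_z)}{\Lambda r}\Big)_+\Big\}.$$
Then $\chi_z=1$ on $B(x,\Lambda r)$, while $\varphi_z$ and $\psi_z$ vanish outside $B(x,2C_0r)$. The functions $\chi_z$ and $V_r(x)\psi_z$ are bounded multiples of bumps on $B_z$. Define
$$L_zf=\chi_z\big(f-\langle f,\varphi_z\rangle\big)+\langle f,\varphi_z\rangle,\qquad\gamma(z,w)=\langle\psi_w,\varphi_z\rangle .$$
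To a singular form $t$ we attach its \emph{exact}, \emph{local} and \emph{paraproduct} matrices, which take values in $\mathcal B$:
\begin{align*}
\sE t(z,w)&=t(\psi_w,\psi_z),\\
\sL t(z,w)&=t(L_z\psi_w,\psi_z),\\
\sP t(z,w)&=\gamma(z,w)\,t(1,\psi_z)+\gamma(w,z)\,t(\psi_w,1).
\end{align*}
They are continuous in $(z,w)$, uniformly over $\|t\|_{SI}\le1$. This is because $\chi_z$ is locally constant in $z$, and $\varphi_z,\psi_z$ are continuous in $z$ for the norm $\|\cdot\|_\infty+\|\cdot\|_\eta$, by (ii) and (iv).

Let $\alpha=\frac12\min\{\varepsilon,\eta\}$ and put
$$p_z(v)=\frac1{V_{r+d(x,v)}(x)}\Big(\frac r{r+d(x,v)}\Big)^\alpha,\qquad\omega(z,w)=2^{-\alpha|j-k|}\langle p_z,p_w\rangle .$$
We have $p_z(v)\approx1/V_r(x)$ when $d(x,v)\lesssim r$, and hence $|\varphi_z|+|\psi_z|\lesssim p_z$. By doubling and \eqref{tail}, $p_{(j,x)}(v)$ has a bounded integral in $v$ and also in $x$. So the symmetric function $\omega$ satisfies $\int_Z\omega(z,w)\,dw\lesssim1$, and Schur's test gives
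\begin{equation}\label{schur}
\iint\omega(z,w)|f(w)||g(z)|\,dw\,dz\lesssim\|f\|_2\|g\|_2 .
\end{equation}

\begin{lemma}\label{one}
For every singular form $t$ with values in a Banach space, and all $z,w\in Z$,
$$\|\sE t(z,w)-\sL t(z,w)\|+\|\sE t(z,w)-\sP t(z,w)\|\lesssim\|t\|_{SI}\,\omega(z,w).$$
\end{lemma}

\begin{proof}
Assume $\|t\|_{SI}=1$. Write $\gamma=\gamma(z,w)$ and
$$\kappa(v)=\int K(u,v)\psi_z(u)\,du,\qquad m(v)=(1-\chi_z(v))\kappa(v).$$
Since $\psi_w-L_z\psi_w=(1-\chi_z)(\psi_w-\gamma)$, the kernel representation and \eqref{t1} give
\begin{equation}\label{far}
\sE t(z,w)-\sL t(z,w)=\int m(v)\big(\psi_w(v)-\gamma\big)\,dv .
\end{equation}
If $d(x,v)\ge\Lambda r/2$ and $d(v,v')\le2C_0r$, then \eqref{decay} and the smoothness of $K$ in its second variable yield
$$\|\kappa(v)\|\lesssim\Big(\frac r{d(x,v)}\Big)^\varepsilon\frac1{V(x,v)},\qquad
\|\kappa(v)-\kappa(v')\|\lesssim\Big(\frac{d(v,v')}{d(x,v)}\Big)^\varepsilon\frac1{V(x,v)} .$$
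The factor $1-\chi_z$ vanishes on $B(x,\Lambda r)$ and has Lipschitz constant $\lesssim1/r$. Hence, for all $v,v'$ with $d(v,v')\le2C_0r$,
\begin{align}
\|m(v)\|&\lesssim\Big(\frac r{r+d(x,v)}\Big)^\alpha p_z(v),\label{msize}\\
\|m(v)-m(v')\|+|\varphi_z(v)-\varphi_z(v')|&\lesssim\Big(\frac{d(v,v')}r\Big)^\alpha p_z(v),\label{msmooth}
\end{align}
where the bound for $\varphi_z$ comes from (i) and (ii).

\smallskip
\emph{The local matrix.} Suppose first that $k\ge j$. The function $\psi_w$ has integral zero, vanishes outside $B(y,2C_0s)$ and is $O(p_w)$. So \eqref{msmooth} with $v'=y$ gives
\begin{equation}\label{fine}
\Big\|\int m\,\psi_w\Big\|+|\gamma(z,w)|\lesssim(s/r)^\alpha\langle p_z,p_w\rangle=\omega(z,w)\qquad(k\ge j).
\end{equation}
As $\int\|m\|\lesssim1$, this bounds \eqref{far} by $C\omega(z,w)$.

Now let $k<j$. By (i) and (ii), for all $u,v\in M$,
$$|\psi_w(v)-\psi_w(u)|\lesssim(d(u,v)/s)^\alpha\big(p_w(v)+p_w(u)\big).$$
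Since $\psi_w(v)-\gamma=\int(\psi_w(v)-\psi_w(u))\varphi_z(u)\,du$, it follows that
$$|\psi_w(v)-\gamma|\lesssim\Big(\frac{r+d(x,v)}s\Big)^\alpha\big(p_w(v)+\langle p_z,p_w\rangle\big).$$
Multiplying by \eqref{msize} and integrating, we bound \eqref{far} by $C(r/s)^\alpha\langle p_z,p_w\rangle=C\omega(z,w)$.

\smallskip
\emph{The paraproduct matrix.} Since $(\sE-\sP)t(z,w)=(\sE-\sP)t^*(w,z)$, we may assume $k\le j$. By the first part, it is enough to bound
$$\sL t(z,w)-\sP t(z,w)=t\big(\chi_z(\psi_w-\gamma),\psi_z\big)-\gamma(w,z)\,t(\psi_w,1).$$
By \eqref{t1}, $\|t(1,\psi_z)\|\le\|t(\chi_z,\psi_z)\|+\int\|m\|\lesssim1$. The same bound for $t^*$ gives $\|t(\psi_w,1)\|\lesssim1$. Also $|\gamma(w,z)|\lesssim\omega(z,w)$, by \eqref{fine} with $z$ and $w$ exchanged. This settles the second term.

The first term is zero if $\psi_w$ vanishes on $B_z$. Otherwise $p_w\approx1/V_s(y)$ on $B_z$, so that $\langle p_z,p_w\rangle\gtrsim1/V_s(y)$. Put $\lambda=(r/s)^\eta/V_s(y)$. Then $\|\psi_w\|_\eta\lesssim\lambda r^{-\eta}$, and consequently $|\psi_w-\gamma|\lesssim\lambda$ on $B_z$. Thus $\chi_z(\psi_w-\gamma)$ is $C\lambda$ times a bump on $B_z$, and the first term has norm $\lesssim\lambda\lesssim\omega(z,w)$.
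\end{proof}

\subsubsection{The estimate on $\tM=M_1\times M_2$}

Let $T$ have the WBP, and let $\sX,\sY\in\{\sE,\sL,\sP\}$. For $z,w\in\tZ$, the value $\sX T_1(z_1,w_1)$ is an element of $CZ(M_2)$, so we may apply $\sY$ to it. Each of $\sE,\sL,\sP$ is a linear combination of evaluations at admissible pairs. By \eqref{commute}, the order of the two operations is therefore immaterial, and we obtain a continuous scalar matrix
$$\sX_1\sY_2T(z,w):=\sY\big(\sX T_1(z_1,w_1)\big)(z_2,w_2)=\sX\big(\sY T_2(z_2,w_2)\big)(z_1,w_1).$$

\begin{prop}\label{two}
If $T$ has the WBP, then
$$[\sE_1\sE_2T-\sL_1\sL_2T]+[\sE_1\sE_2T-\sP_1\sP_2T]\lesssim\|T\|_{SI}.$$
\end{prop}

\begin{proof}
Let $\sX$ be $\sL$ or $\sP$. If $t\in CZ(M_i)$, the bilinear form of the matrix $\sE t$ is $\langle tU_if,U_ig\rangle$. Together with Lemma \ref{one} and \eqref{schur}, this shows that
\begin{equation}\label{cz}
[\sE t]+[\sX t]\lesssim\|t\|_{CZ}.
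\end{equation}
Now write
$$\sE_1\sE_2T-\sX_1\sX_2T=(\sE_1-\sX_1)\sE_2T+\sX_1(\sE_2-\sX_2)T .$$
For fixed $(z_1,w_1)$, the first term is the matrix $\sE t$ of $t=(\sE-\sX)T_1(z_1,w_1)$. Lemma \ref{one} with $\mathcal B=CZ(M_2)$ gives $\|t\|_{CZ}\lesssim\|T\|_{SI}\,\omega_1(z_1,w_1)$. By \eqref{cz} and \eqref{schur}, the bilinear form of the first term is at most
$$C\|T\|_{SI}\iint\omega_1(z_1,w_1)\|f(w_1,\cdot)\|_2\|g(z_1,\cdot)\|_2\,dw_1\,dz_1\lesssim\|T\|_{SI}\|f\|_2\|g\|_2 .$$
For fixed $(z_2,w_2)$, the second term is the matrix $\sX t$ of $t=(\sE-\sX)T_2(z_2,w_2)\in CZ(M_1)$, and $\|t\|_{CZ}\lesssim\|T\|_{SI}\,\omega_2(z_2,w_2)$. The same computation applies, with the bound for $[\sX t]$ in \eqref{cz}.
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{nec}
Let $T$ be a product Calder\'on--Zygmund singular integral operator which is bounded on $L^2(\tM)$, and put $C_T=\|T\|_{2\to2}+|K_1|+|K_2|$. Then $T$ has the WBP, and $\|b_T\|_{\cC}\lesssim C_T$.
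\end{prop}

\begin{proof}
The operator $T_1(f_1,g_1)$ has $L^2$ norm at most $\|T\|_{2\to2}\|f_1\|_2\|g_1\|_2$, and its kernel is $\langle K_2(x_2,y_2)f_1,g_1\rangle$. So $\|T_1(f_1,g_1)\|_{CZ}\le C_T\|f_1\|_2\|g_1\|_2$, and likewise for $T_2$. This gives the WBP, with $\|T\|_{SI}\lesssim C_T$. The bilinear form of $\sE_1\sE_2T$ is $\langle TUf,Ug\rangle$, so Proposition \ref{two} yields
\begin{equation}\label{Lbdd}
[\sL_1\sL_2T]\lesssim C_T .
\end{equation}

We claim that for each $z\in\tZ$ there is $\theta_z\in L^2(\tM)$ such that, for all test functions $F_1,F_2$,
\begin{equation}\label{theta}
\langle T(L_{z_1}F_1\otimes L_{z_2}F_2),\psi_z\rangle=\langle F_1\otimes F_2,\theta_z\rangle .
\end{equation}
Write $L_{z_i}F_i=F_i'+c_i$, where $c_i=\langle F_i,\varphi_{z_i}\rangle$ and $F_i'=\chi_{z_i}(F_i-c_i)$. Both $F_i\mapsto c_i$ and $F_i\mapsto F_i'$ are bounded linear maps on $L^2(M_i)$. The left side of \eqref{theta} equals
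$$\langle T(F_1'\otimes F_2'),\psi_z\rangle+c_1\langle T_1(1,\psi_{z_1})F_2',\psi_{z_2}\rangle+c_2\langle T_2(1,\psi_{z_2})F_1',\psi_{z_1}\rangle+c_1c_2\,b_T(z).$$
The operators $T$, $T_1(1,\psi_{z_1})$ and $T_2(1,\psi_{z_2})$ are bounded on the respective $L^2$ spaces. So each term is the pairing of $F_1\otimes F_2$ with an $L^2$ function, and the claim follows.

If $F_i=0$ on $\supp\chi_{z_i}$ then $L_{z_i}F_i=0$, and if $F_i=1$ there then $L_{z_i}F_i=1$. Therefore \eqref{theta} implies
\begin{equation}\label{local}
\theta_z=0\ \text{ a.e.\ outside }B_{z_1}\times B_{z_2},\qquad\int\theta_z=b_T(z).
\end{equation}
It also implies $\sL_1\sL_2T(z,w)=\langle\psi_w,\theta_z\rangle$. So \eqref{Lbdd} says that $\int|\langle Uf,\theta_z\rangle|^2dz\lesssim C_T^2\|f\|_2^2$ for $f\in C_c(\tZ)$. By Fatou's lemma this holds for all $f\in L^2(\tZ)$, and the choice $f=WF$ gives
\begin{equation}\label{bessel}
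\int_{\tZ}|\langle F,\theta_z\rangle|^2\,dz\lesssim C_T^2\|F\|_2^2,\qquad F\in L^2(\tM).
\end{equation}

Let $\Omega$ be open and of finite measure, and let $\Omega^*$ be the union of the sets $B_{z_1}\times B_{z_2}$ with $R_z\subset\Omega$. By doubling, $\cM_1\cM_2\one_\Omega\gtrsim1$ on $\Omega^*$, so $\mu(\Omega^*)\lesssim\mu(\Omega)$. By \eqref{local}, $b_T(z)=\langle\one_{\Omega^*},\theta_z\rangle$ whenever $R_z\subset\Omega$. Hence \eqref{bessel} gives
\[\int_{\{z:\,R_z\subset\Omega\}}|b_T(z)|^2\,dz\lesssim C_T^2\,\mu(\Omega^*)\lesssim C_T^2\,\mu(\Omega).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A, {\rm(a)}$\Rightarrow${\rm(b)}]
Proposition \ref{nec} applies to each of $T$, $T^*$, $\tT$, $\tT^*$. It gives the WBP and the four Carleson estimates. It remains to see that $T1$ is given by a functional on $\mathcal G$; the same argument then applies to the other three operators.

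Multiplying a standard kernel by $\zeta_n(x)\zeta_n(y)$ increases $|K|$ by at most a fixed factor, since $\zeta_n$ is $1/n$-Lipschitz and only pairs with $d(x,y)\lesssim n$ matter. Put $\xi_n=\zeta_n\otimes\zeta_n$ and $T^{(n)}F=\xi_nT(\xi_nF)$. Applying this remark to the scalar kernels and then to the operator-valued ones, we get $C_{T^{(n)}}\lesssim C_T$. By Proposition \ref{nec}, the $L^2$ functions $T^{(n)}1=\xi_nT\xi_n$ form a bounded sequence in $BMO(\tM)=H^1(\tM)^*$. They have a weak$^*$ cluster point in $BMO(\tM)$, and by \eqref{commute} it agrees with $T1$.
\end{proof}

\subsection{Sufficient conditions}

\subsubsection{Carleson measure estimate on $\tM$}

Let $e_{z_i}=\one_{I_{z_i}}/\mu_i(I_{z_i})$ and $e_z=e_{z_1}\otimes e_{z_2}$. For a measurable function $a$ on $\tZ$ put
$$\cA a(u)=\Big(\int_{\tZ}|a(z)|^2e_z(u)\,dz\Big)^{1/2},\qquad u\in\tM,$$
so that $\|\cA a\|_2=\|a\|_2$. The following inequality is in essence that of Chang and R.~Fefferman \cite{CF}. We prove it by a weighted Cauchy--Schwarz inequality, a device familiar from martingale theory \cite{G}.

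\begin{lemma}\label{carleson}
$\int_{\tZ}|a(z)b(z)|\,dz\lesssim\|b\|_{\cC}\|\cA a\|_1$.
\end{lemma}

\begin{proof}
Take any strictly positive $h\in L^2(\tM)$ with $h^2\ge\cA a$. For $\lambda>0$, the union of the rectangles $R_z$ with $\langle h,e_z\rangle>\lambda$ is an open subset of $\{C\cM_1\cM_2h>\lambda\}$. Apply the Carleson condition to this union and integrate against $2\lambda\,d\lambda$ to get
$$\int|b(z)|^2\langle h,e_z\rangle^2\,dz\lesssim\|b\|_{\cC}^2\|\cM_1\cM_2h\|_2^2\lesssim\|b\|_{\cC}^2\|h\|_2^2 .$$
On the other hand, by Jensen's inequality,
$$\int|a(z)|^2\langle h,e_z\rangle^{-2}\,dz\le\int|a(z)|^2\langle h^{-2},e_z\rangle\,dz=\int_{\tM}(\cA a)^2h^{-2}\le\|h\|_2^2 .$$
Hence $\int|ab|\lesssim\|b\|_{\cC}\|h\|_2^2$. Take the infimum over $h$.
\end{proof}

\subsubsection{The four paraproducts and the $L^2$ bound}

\begin{proof}[Proof of Theorem A, {\rm(b)}$\Rightarrow${\rm(a)}]
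On one factor, define
$$\Gamma f(z)=\int_Z\gamma(z,w)f(w)\,dw=\langle Uf,\varphi_z\rangle .$$
By (i), $|\Gamma f(z)|\lesssim\cM(Uf)(u)$ for every $u\in I_z$. On the product, the definition of $\sP$ and \eqref{partial} give
\begin{align*}
\sP_1\sP_2T(z,w)={}&\gamma_1(z_1,w_1)\gamma_2(z_2,w_2)\,b_T(z_1,z_2)+\gamma_1(w_1,z_1)\gamma_2(z_2,w_2)\,b_{\tT}(w_1,z_2)\\
&+\gamma_1(w_1,z_1)\gamma_2(w_2,z_2)\,b_{T^*}(w_1,w_2)+\gamma_1(z_1,w_1)\gamma_2(w_2,z_2)\,b_{\tT^*}(z_1,w_2).
\end{align*}
For $f,g\in C_c(\tZ)$, the bilinear form of this matrix is therefore
\begin{equation}\label{four}
\int_{\tZ}\Big(b_T\,(\Gamma_1\Gamma_2f)\,g+b_{\tT}\,(\Gamma_2f)(\Gamma_1g)+b_{T^*}\,f\,(\Gamma_1\Gamma_2g)+b_{\tT^*}\,(\Gamma_1f)(\Gamma_2g)\Big)\,dz .
\end{equation}
For the first term we have, pointwise on $\tM$,
$$\cA\big((\Gamma_1\Gamma_2f)\,g\big)\lesssim\cM_1\cM_2(Uf)\cdot\cA g .$$
For the second term the integral defining $\cA$ splits into a product:
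\begin{align*}
\cA\big((\Gamma_2f)(\Gamma_1g)\big)(u)\lesssim{}&\Big(\int_{Z_1}\big(\cM_2U_2f(z_1,u_2)\big)^2e_{z_1}(u_1)\,dz_1\Big)^{1/2}\\
&\times\Big(\int_{Z_2}\big(\cM_1U_1g(u_1,z_2)\big)^2e_{z_2}(u_2)\,dz_2\Big)^{1/2}.
\end{align*}
In both cases, Fubini's theorem and the $L^2$ bounds for $\cM_i$ and $U_i$ show that the two factors on the right have $L^2(\tM)$ norms $\lesssim\|f\|_2$ and $\lesssim\|g\|_2$ respectively. So the left sides have $L^1$ norm $\lesssim\|f\|_2\|g\|_2$. The last two terms of \eqref{four} have the same shape with $f$ and $g$ exchanged. By Lemma \ref{carleson} and Proposition \ref{two},
$$[\sE_1\sE_2T]\lesssim\|T\|_{SI}+\|b_T\|_{\cC}+\|b_{T^*}\|_{\cC}+\|b_{\tT}\|_{\cC}+\|b_{\tT^*}\|_{\cC}<\infty .$$

Let $H$ be the bounded operator on $L^2(\tZ)$ with matrix $\sE_1\sE_2T$. The WBP makes $T_1(F_1,G_1)$ and $T_2(F_2,G_2)$ bounded operators for all test functions $F_i,G_i$. So $\langle T(F_1\otimes F_2),G_1\otimes G_2\rangle$ is $L^2$ continuous in each of its four arguments when the other three are fixed. If $f_i,g_i\in C_c(Z_i)$, then $U_if_i$ and $U_ig_i$ are test functions, and taking out the four integrals one at a time gives
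$$\langle T(U_1f_1\otimes U_2f_2),U_1g_1\otimes U_2g_2\rangle=\langle H(f_1\otimes f_2),g_1\otimes g_2\rangle .$$
Given test functions $F_i,G_i$, let $f_i\to W_iF_i$ and $g_i\to W_iG_i$ in $L^2(Z_i)$, again one at a time. We obtain
$$\langle T(F_1\otimes F_2),G_1\otimes G_2\rangle=\langle W^*HW(F_1\otimes F_2),G_1\otimes G_2\rangle .$$
Thus $T$ is the bounded operator $W^*HW$. Condition (b) is unchanged when $T$ is replaced by $\tT$, so $\tT$ is bounded too.
\end{proof}

\section{Compact factors}

Theorem A also holds when one or both factors are compact, if the $BMO$ conditions are read as the finiteness of the four Carleson norms.

Let $M$ be compact. The proof of Lemma \ref{LP} now applies to functions $h$ with $\int h=0$, since $S_kh\to0$ as $k\to-\infty$ for such $h$ by (ii). To account for the constants, add to $Z$ an isolated point $*$ of measure one, and put
$$\psi_*=\mu(M)^{-1/2},\qquad\varphi_*=0,\qquad\chi_*=1,$$
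$$\omega(*,*)=1,\qquad\omega(*,z)=\omega(z,*)=0\quad(z\ne*).$$
Then $U$ is again bounded with a bounded right inverse, and \eqref{schur} still holds.

Lemma \ref{one} is immediate for the new entries. We have $L_z\psi_w=\psi_w$ if $z$ or $w$ is $*$, so $\sL t=\sE t$ there. If exactly one of them is $*$, then also $\sP t=\sE t$. Finally $\sP t(*,*)=0$, and $\|\sE t(*,*)\|\le\|t\|_{SI}$ because $1$ is a bump on $M$.

Proposition \ref{two} follows as before. The proof of Proposition \ref{nec} needs $\theta_z$ only when neither coordinate of $z$ is $*$. Each term of the integrand in \eqref{four} vanishes when a coordinate of $z$ is $*$, since $\Gamma f(*)=0$. So both implications involve only the original points of $\tZ$, and their proofs are unchanged.

\end{document}
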